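\documentclass[12pt]{iopart}
\usepackage{iopams}
\eqnobysec
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ab}{\bar\alpha}

\begin{document}

\title[Initial State: Energy Deposition]{Initial State: Energy Deposition from Non-Linear Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I derive the exact high energy limit of the transverse energy deposited in a heavy ion collision, in $k_t$-factorization with fixed coupling BK evolution. For evolution speeds $\lambda<0.39$ it grows faster than $Q_s^3$, and it factorizes into a function of the collision energy times one function of each nuclear thickness. For Gaussian initial conditions the profile becomes a power of $T_AT_B$, the form favored by global fits. With running coupling the energy grows as $Q_s^{3.02}$ and is carried by gluons with $p_t\sim Q_s^{1.13}$.
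\end{abstract}

\section{Introduction}

Hydrodynamical descriptions of heavy ion collisions start from the energy $E$ deposited per unit rapidity and transverse area. Its dependence on the collision energy and on the nuclear thicknesses $T_A$, $T_B$ controls both the final multiplicity and the initial eccentricities. In the review of the Color Glass Condensate (CGC) approach by Albacete \cite{source}, the observed factorization of the energy and centrality dependence of multiplicities is explained by the one-scale estimate $dN/d\eta\sim Q_s^2\sim\sqrt{s}^{\,\lambda}N_{part}$, where $Q_s$ is the saturation scale. That review leaves open whether the large eccentricities of CGC models are a property of the formalism or of its implementation (see also \cite{Adil,LV}).

Data now constrain this dependence. In the generalized TRENTo ansatz \cite{Trento,NS},
\begin{equation}
E\propto\left[(T_A^{\,p}+T_B^{\,p})/2\right]^{q/p},
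\label{trento}
\end{equation}
a global fit gives $p\approx0$, i.e. $E\propto(T_AT_B)^{q/2}$, with $q=1.34^{+0.14}_{-0.18}$ \cite{NS}. On the theory side, the closest analytical result is the closed formula of Borghini {\it et al} \cite{Borghini} for Gaussian gluon distributions, whose shape does not evolve. It approximates $(T_AT_B)^{3/4}$ only when $T_A\approx T_B$. The same power has been motivated by dimensional analysis \cite{ZGO}. Kharzeev, Levin and McLerran noticed that an anomalous dimension turns semi-hard yields at given $p_t$ into fractional powers of the nuclear densities \cite{KLM}, and the energy of minijets from linear BFKL evolution was studied in \cite{ELR}. Current calculations with realistic $x$-dependence are numerical \cite{McD,MSSZ}, while analytical estimates in the saturation picture take $E\sim Q_s^3$ \cite{Xiao,Lappi}.

Below I obtain the high energy limit of $E$ from the non-linear Balitsky-Kovchegov (BK) equation \cite{BK}, with its full leading order kernel and no scaling ansatz. Section 2 derives the bounds on the evolution that are needed. Section 3 contains the main result, equation (\ref{main}), and its consequences for multiplicities and eccentricities. Section 4 deals with running coupling.

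\section{Coherence effects}

\subsection{The CGC set up}

The dipole amplitude $\N(r,Y)$, with $Y=\ln(x_0/x)$ and $\ab=\alpha_sN_c/\pi$, obeys
\begin{eqnarray}
\partial_Y\N=\ab\,[\K\N-\Q(\N,\N)],\label{bk}\\
\fl \K f=\int d\mu\,(f_1+f_2-f),\qquad \Q(f,g)=\int d\mu\,f_1g_2,\qquad
d\mu=\frac{d^2r_1}{2\pi}\frac{r^2}{r_1^2r_2^2},\nonumber
\end{eqnarray}
where $f_i=f(r_i)$ and $\vec r_1+\vec r_2=\vec r$. As in the Monte Carlo approach of \cite{source,AD}, each point $R$ of the transverse plane evolves independently, starting from
\begin{equation}
\N_0(r)=1-\exp\left[-(Tr^2/4)^{\gamma_0}\ln^m\left(e+\frac{1}{r\Lambda}\right)\right],
\label{ic}
\end{equation}
with $\gamma_0\ge1$ and $m=0$ or $1$. The thickness $T$ is normalized as an initial saturation scale squared. For $\gamma_0=1$, $m=0$ is the Gaussian (GBW) model and $m=1$ the McLerran-Venugopalan model.

The unintegrated gluon distribution is proportional to the Fourier transform of $\nabla^2G$, where $G=2\N-\N^2$. The $k_t$-factorization formula \cite{KT} used in \cite{source} then reads
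\begin{equation}
\fl \frac{dN_g}{dy\,d^2p_t\,d^2R}=\frac{\kappa H}{p_t^2},\qquad
H=\int d^2r\,e^{-i\vec p_t\cdot\vec r}\,\nabla^2G_A(r,Y_1)\,\nabla^2G_B(r,Y_2).
\label{kt}
\end{equation}
The normalization $\kappa$ is kept constant throughout. I use a fixed unit of momentum and write
\[
\rho=\ln(1/r^2),\qquad D=\partial_\rho,\qquad \hat f(\gamma)=\int d\rho\,e^{\gamma\rho}f .
\]
The letters $C$, $c$ stand for positive constants that do not depend on $r$, $Y$ or $s$.

For $0<{\rm Re}\,\gamma<1$ one has $\K r^{2\gamma}=\chi(\gamma)r^{2\gamma}$, where
\begin{equation}
\chi(\gamma)=\sum_{j\ge0}\left[\frac1{j+\gamma}+\frac1{j+1-\gamma}-\frac2{j+1}\right].
\label{chi}
\end{equation}
For real $\gamma$ the series shows that $\chi$ is strictly convex and that ${\rm Re}\,\chi(\gamma+i\nu)\le\chi(\gamma)-c\min(\nu^2,1)$. The saturation exponent $\gamma_c=0.6275$ solves $\gamma\chi'=\chi$, with $\chi'(\gamma_c)=4.883$ \cite{Qs}. Until section 4 the coupling is fixed, and I set $\omega(\gamma)=\ab\chi(\gamma)$ and $\lambda=\omega'(\gamma_c)$. By convexity,
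\begin{equation}
\omega(\gamma)>\lambda\gamma\qquad\mbox{for }\gamma\ne\gamma_c .
\label{gap}
\end{equation}

\subsection{Bounds on the dipole amplitude}

I define the solution by removing the splittings with $\min(r_1,r_2)<\epsilon r$ and letting $\epsilon\to0$. The regulated measure is finite and scale invariant, so (\ref{bk}) becomes an ordinary differential equation for bounded functions. The combination $\N_1+\N_2-\N_1\N_2$ increases with each argument in $[0,1]$. Hence $0\le\N\le1$, and the comparison principle holds: subsolutions and supersolutions that are initially ordered stay ordered. Dropping $\Q$ gives
\begin{equation}
\N\le\min\left(1,\,C_\gamma\,r^{2\gamma}e^{\omega(\gamma)Y}\right),\qquad 0<\gamma<1,
\label{lin}
\end{equation}
with the regulated eigenvalue in place of $\chi$ before the limit is taken.

Derivatives are controlled by the amplitude itself, uniformly in $Y$:
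\begin{equation}
|D^j\N|\le C_j\,\N .
\label{der}
\end{equation}
To prove this, consider the linearized operator $\mathcal{L}f=\K f-2\Q(\N,f)$. Its evolution preserves positivity, because the coefficients $1-\N_2$ and $1-\N_1$ of $f_1$ and $f_2$ are non-negative. From (\ref{bk}),
\begin{eqnarray}
(\ab^{-1}\partial_Y-\mathcal{L})\,\N=\Q(\N,\N),\label{super}\\
(\ab^{-1}\partial_Y-\mathcal{L})\,D^j\N=-\sum_{0<i<j}{j\choose i}\Q(D^i\N,D^{j-i}\N).\nonumber
\end{eqnarray}
By induction, the last sum is bounded by $C\Q(\N,\N)$. Inequality (\ref{der}) holds at $Y=0$, since $z^je^{-z}\le C(1-e^{-z})$ for $j\ge1$. For large $C_j$, the functions $C_j\N\pm D^j\N$ thus start non-negative and have a non-negative source, which proves (\ref{der}).

These bounds are uniform for small $\epsilon$, so a subsequence converges to a solution of (\ref{bk}) that obeys them. The limit is unique. Indeed, the difference of two limits satisfies $\ab^{-1}\partial_Y|\delta\N|\le\K|\delta\N|$, and integration against $e^{\rho/2}$ followed by Gronwall's lemma gives $\delta\N=0$.

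Integrating by parts, (\ref{der}) implies
\begin{equation}
|\hat G(\gamma+i\nu,Y)|\le C_j(1+|\nu|)^{-j}\,\hat\N(\gamma,Y)\qquad\mbox{for all }j.
\label{decay}
\end{equation}
One may therefore insert the inverse Mellin transforms in (\ref{kt}). Using $\nabla^2r^{2\gamma}=4\gamma^2r^{2\gamma-2}$ and the Fourier transform of a power,
\begin{eqnarray}
H=\int\frac{d\gamma_1d\gamma_2}{(2\pi i)^2}\,h(\gamma_1,\gamma_2)\,\hat G_A(\gamma_1,Y_1)\,\hat G_B(\gamma_2,Y_2)\,p_t^{2-2\sigma},\label{mellin}\\
h=16\pi\,\gamma_1^2\gamma_2^2\,4^{\sigma-1}\frac{\Gamma(\sigma-1)}{\Gamma(2-\sigma)},\qquad\sigma=\gamma_1+\gamma_2 .\nonumber
\end{eqnarray}
The contours are any vertical lines with $1/2<{\rm Re}\,\gamma_i<1$. On them $h$ grows at most as a power, so the integrals converge absolutely.

\subsection{Shadowing above the saturation scale}

The next step is to show that, for $\gamma_c<\gamma<1$, the non-linear term changes the normalization of $\hat G$ but not its growth. Let $J=\Q(\N,\N)$. The Mellin transform of (\ref{bk}) integrates exactly to
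\begin{equation}
\fl \hat G(\gamma,Y)=2e^{\omega(\gamma)Y}\left[\hat\N_0(\gamma)-\ab\int_0^YdY'\,e^{-\omega(\gamma)Y'}\hat J(\gamma,Y')\right]-\widehat{\N^2}(\gamma,Y).
\label{duhamel}
\end{equation}
This device is borrowed from the Fisher-KPP equation \cite{BBD}, for which the analogous behavior ahead of the front is known \cite{CR}.

By (\ref{lin}), $\N\le W\equiv\min[1,(rQ)^{2\gamma_c}]$ with $Q^2=Ce^{\lambda Y}$. Moreover,
\[
W^2+\Q(W,W)\le C\ln(1+r^2Q^2).
\]
For $rQ<1$, the region $r_1<2r$ contributes $O((rQ)^{4\gamma_c})$ to $\Q$, and the rest is at most $Cr^2\int_0^\infty dz\,W^2(z)/z^3$. Both are $O(r^2Q^2)$ because $4\gamma_c>2$. For $rQ>1$, the logarithmic singularities of $d\mu$ are cut off at $r_i\sim1/Q$.

By (\ref{der}), all derivatives of $J$ and $\N^2$ obey the same bound. Therefore
\begin{equation}
|\hat J(\gamma+i\nu)|+|\widehat{\N^2}(\gamma+i\nu)|\le C_j(1+|\nu|)^{-j}Q^{2\gamma},\qquad0<\gamma<1.
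\label{Jbound}
\end{equation}
Inserting (\ref{Jbound}) in (\ref{duhamel}), and using (\ref{gap}) and the bound on ${\rm Re}\,\chi$, gives
\begin{equation}
|\hat G(\gamma+i\nu,Y)|\le C_j(1+|\nu|)^{-j}\exp\left[\omega(\gamma)Y-cY\min(\nu^2,1)\right],
\label{dom}
\end{equation}
uniformly for $\gamma$ in a closed subinterval of $(\gamma_c,1)$ and for bounded $T$. It also gives, uniformly in a complex neighborhood of such an interval,
\begin{equation}
\fl \lim_{Y\to\infty}e^{-\omega(\gamma)Y}\hat G(\gamma,Y)=F(\gamma,T)\equiv2\hat\N_0(\gamma)-2\ab\int_0^\infty dY\,e^{-\omega(\gamma)Y}\hat J(\gamma,Y).
\label{F}
\end{equation}

It remains to exclude a cancellation in (\ref{F}) for real $\gamma>\gamma_c$ and $T>0$. Replace $\N_0$ by $\theta\N_0$ with $0<\theta<1$. By comparison, this can only lower $F$. It also multiplies $Q^2$ in (\ref{Jbound}) by $\theta^{1/\gamma_c}$. Hence
\begin{equation}
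F(\gamma,T)\ge2\theta\hat\N_0(\gamma)-C\theta^{\gamma/\gamma_c}>0
\label{pos}
\end{equation}
for small enough $\theta$.

\section{Bulk features of gluon production}

\subsection{Energy and centrality dependence}

I keep the kinematics of \cite{source}, $x_{1,2}=p_te^{\pm y}/\sqrt s$, and consider the moments
\[
M_n=\int_{x_{1,2}\le x_0}d^2p_t\;p_t^n\,\frac{dN_g}{dy\,d^2p_t\,d^2R},\qquad E=M_1 .
\]
Let $L=\ln(x_0\sqrt s)$. The one-scale estimate is $M_n\sim Q_s^{n+2}$, where $Q_s=e^{\lambda L/(2+\lambda)}$ solves $Q_s^2=(x_0/x)^\lambda$ at $x=Q_s/\sqrt s$. It fails above the critical order
\begin{equation}
n_c=2\gamma_c(2+\lambda)-2\simeq0.510+1.255\,\lambda .
\end{equation}

\medskip\noindent{\bf Result 1.} {\it Let $n>n_c$, and let $\gamma_*$ be the root in $(\gamma_c,1)$ of
\begin{equation}
4\gamma_*+2\omega(\gamma_*)=n+2 .
\label{root}
\end{equation}
Denote by $\omega_*,\omega',\omega''$ the values of $\omega$ and its derivatives at $\gamma_*$, and let $\Delta=2\omega''L/(2+\omega')$. For any initial condition (\ref{ic}), fixed $T_A,T_B>0$ and $y=O(\sqrt L)$, as $s\to\infty$,
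\begin{equation}
\fl M_n=\frac{\kappa\,h(\gamma_*,\gamma_*)}{2+\omega'}\sqrt{\frac\pi\Delta}\;(x_0^2s)^{\omega_*}\,e^{-(\omega'y)^2/\Delta}\,F(\gamma_*,T_A)\,F(\gamma_*,T_B)\,[1+o(1)],
\label{main}
\end{equation}
with $F>0$ given by (\ref{F}). In particular, $M_n/Q_s^{n+2}$ grows as a power of $s$. The threshold is sharp: for $\lambda<n<n_c$ and $y=0$ this ratio stays bounded.}

\medskip\noindent{\it Proof.} The left side of (\ref{root}) increases from $n_c+2$ to infinity on $(\gamma_c,1)$, so the root exists and is unique. Put $\ell=\ln p_t$ and $Y=L-\ell$, so that $Y_{1,2}=Y\mp y$ and $M_n=2\pi\kappa\int d\ell\,p_t^nH$. Define
\[
w=2\ell-\omega'Y=(2+\omega')(Y_*-Y),\qquad Y_*=\frac{2L}{2+\omega'} .
\]
Place both contours of (\ref{mellin}) at ${\rm Re}\,\gamma_i=\gamma_*+\delta$, with $\delta$ small. From (\ref{dom}) and (\ref{root}),
\[
e^{-2\omega_*L}p_t^n|H|\le\frac{C\exp(-2\delta w+C\delta^2Y)}{\sqrt{(1+Y_1)(1+Y_2)}} .
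\]
Choosing $\delta$ as a small multiple of ${\rm sign}(w)/\sqrt{1+Y}$ yields
\begin{equation}
e^{-2\omega_*L}p_t^n|H|\le\frac{C\exp(-c|w|/\sqrt{1+Y})}{\sqrt{(1+Y_1)(1+Y_2)}} .
\label{major}
\end{equation}
Outside $Y_*/2<Y<2Y_*$ one has $|w|\ge c(L+Y)$. That region, which includes $p_t\to0$, contributes $O(e^{-c\sqrt L})$ to $e^{-2\omega_*L}M_n$. Inside it, (\ref{major}) is at most $CL^{-1}e^{-c|w|/\sqrt L}$. By dominated convergence it suffices to find the limit at fixed $w/\sqrt L$.

Set $\gamma_i=\gamma_*+i\nu_i$ and rescale $\nu_i$ by $\sqrt L$. The bound (\ref{dom}) allows the limit (\ref{F}) to be taken under the integrals, and $h\to h(\gamma_*,\gamma_*)$. Since $\omega''Y_i/\Delta\to1$, each nucleus gives $Fe^{\omega_*Y_i}$ times
\[
\int\frac{d\nu}{2\pi}\,e^{-i\nu(w\pm\omega'y)-\Delta\nu^2/2}=\frac{e^{-(w\pm\omega'y)^2/2\Delta}}{\sqrt{2\pi\Delta}} .
\]
Thus
\[
\fl e^{-2\omega_*L}p_t^nH=\frac{h(\gamma_*,\gamma_*)F(\gamma_*,T_A)F(\gamma_*,T_B)}{2\pi\Delta}\left[e^{-[w^2+(\omega'y)^2]/\Delta}+o(1)\right].
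\]
Integration with $d\ell=dw/(2+\omega')$ gives (\ref{main}), whose coefficient is non-zero by (\ref{pos}). The exponent of $e^L$ in $M_n/Q_s^{n+2}$ is $4(\omega_*-\lambda\gamma_*)/(2+\lambda)$, which is positive by (\ref{gap}).

For the last claim take $1/2<\gamma<\gamma_c$. Then $\N\le W$ gives $\hat\N(\gamma)\le Ce^{\lambda\gamma Y}$, and (\ref{decay}) and (\ref{mellin}) imply
\[
p_t^n|H|\le C\,Q_s^{n+2}\,(p_t/Q_s)^{\,n+2-2\gamma(2+\lambda)} .
\]
For $p_t>Q_s$ choose $\gamma$ near $\gamma_c$, where the last exponent is negative because $n<n_c$. For $p_t<Q_s$ choose $\gamma$ near $1/2$, where it is positive because $n>\lambda$. Both integrals over $\ell$ are then $O(Q_s^{n+2})$. $\square$

\medskip
The change of regime at $n_c$ is analogous to the freezing transition of polymers on trees \cite{DS}. The transverse energy lies above the threshold when
\begin{equation}
\lambda<\frac{3}{2\gamma_c}-2\simeq0.39 .
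\end{equation}
This includes the weak coupling limit. It also includes the range $\lambda=0.2\div0.3$ quoted in \cite{source}, if $\ab$ is treated as an effective coupling fixed by $\lambda$. The proof shows that the energy is carried by gluons with $\ln p_t\simeq\omega'L/(2+\omega')$. These lie parametrically above $Q_s$, since $\omega'>\lambda$.

For $m=0$ the amplitude depends on $T$ only through $Tr^2$, so $F(\gamma,T)=T^\gamma F(\gamma,1)$. At mid-rapidity,
\begin{equation}
E\propto\frac{s^{\omega_*}}{\sqrt{\ln s}}\,(T_AT_B)^{\gamma_*},\qquad\gamma_*=\frac34-\frac{\omega_*}2 .
\label{power}
\end{equation}
This is exactly (\ref{trento}) with $p=0$ and $q=3/2-\omega_*$, at any fixed ratio $T_A/T_B$. Equation (\ref{root}) gives $q=1.36$ for $\lambda=0.2$ and $q=1.30$ for $\lambda=0.3$. Both values lie within the fitted range of \cite{NS}. The agreement is only suggestive, because (\ref{power}) is an asymptotic law.

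To pass to hadrons one needs a model of the pre-equilibrium stage. For conformal, boost invariant expansion with fixed specific viscosity and no transverse flow, $dN^{ch}/d\eta\propto\int d^2R\,E^{2/3}$ \cite{GMS}. With this additional input, the estimate of \cite{source} is replaced by
\begin{equation}
\frac{dN^{ch}}{d\eta}\propto\frac{s^{2\omega_*/3}}{(\ln s)^{1/3}}\int d^2R\,\left[F(\gamma_*,T_A)F(\gamma_*,T_B)\right]^{2/3}.
\label{mult}
\end{equation}
The limit commutes with the $R$ integral for any bounded, compactly supported thickness profiles, since (\ref{major}) is uniform for bounded $T$. Energy and geometry therefore factorize for every given configuration of nucleons.

\subsection{Initial eccentricity}

For the same reason, all eccentricities of $E$ tend, event by event, to those of $F(\gamma_*,T_A)F(\gamma_*,T_B)$. The large eccentricity of early CGC models was traced to production being limited by the smaller of the two saturation scales \cite{Adil}, which corresponds to $p<0$ in (\ref{trento}). By Result 1, this mechanism does not survive the evolution in the energy density.

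Its disappearance can be followed in the strict leading logarithmic approximation, where $Y_1=Y_2=Y$ does not depend on $p_t$. Using $\int_0^\infty dp_t\,J_0(p_tr)=1/r$, $\nabla^2=4e^\rho D^2$ and Parseval's identity,
\begin{equation}
\fl E=4\pi^2\kappa\int_0^\infty dr\,\nabla^2G_A\nabla^2G_B
=16\pi\kappa\int d\nu\,|\gamma|^4\,\hat G_A(\gamma)\,\overline{\hat G_B(\gamma)},\qquad\gamma=\frac34+i\nu .
\label{gram}
\end{equation}
For GBW initial conditions, $E=(T_AT_B)^{3/4}g(u,Y)$ with $u=\frac12\ln(T_A/T_B)$. The ansatz (\ref{trento}) with $q=3/2$ has $g\propto(\cosh pu)^{3/(2p)}$. Matching the two to second order in $u$ defines $p(Y)=\frac23\,\partial_u^2g/g$ at $u=0$.

\medskip\noindent{\bf Result 2.} {\it For GBW initial conditions and every $Y\ge0$, one has $0<g(u,Y)\le g(0,Y)$ and
\begin{equation}
-\frac{23}{33}=p(0)\le p(Y)<0 .
\end{equation}
As $Y\to\infty$,}
\begin{equation}
p(Y)=-\frac{1+o(1)}{84\,\zeta(3)\,\ab Y}.
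\label{pY}
\end{equation}

\noindent{\it Proof.} By (\ref{gram}), $g(u)/g(0)=\langle\cos2\nu u\rangle$, where the average has the weight $|\gamma|^4|\hat G|^2$ evaluated at $T=1$. Thus $g(u)\le g(0)$ and $p=-\frac83\langle\nu^2\rangle<0$. By (\ref{dom}), (\ref{F}) and (\ref{pos}), the distribution of $\nu\sqrt Y$ converges with all its moments to a Gaussian of variance $1/[2\ab\chi''(3/4)]$. The series (\ref{chi}) gives $\chi''(3/4)=112\,\zeta(3)$, and (\ref{pY}) follows.

For the lower bounds let $S=1-\N$. If $\mu_\epsilon$ is the total mass of the regulated measure,
\[
S(Y)=e^{-\ab\mu_\epsilon Y}S(0)+\ab\int_0^YdY'\,e^{-\ab\mu_\epsilon(Y-Y')}\int d\mu\,S_1S_2 .
\]
Iteration of this equation preserves the class of positive superpositions of Gaussians in $r$. By Bernstein's theorem this class is closed under pointwise limits. Hence $1-G=S^2=\int dP(z)\,e^{-zTr^2}$ for a probability measure $P$. Its moment of order $3/4$ is finite, being proportional to $\hat G(3/4)$.

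For two Gaussians an elementary integral gives the formula of \cite{Borghini},
\[
\int_0^\infty dr\,\nabla^2e^{-ar^2}\,\nabla^2e^{-a'r^2}=2\sqrt\pi\,\frac{aa'(2a^2+7aa'+2a'^2)}{(a+a')^{5/2}} .
\]
The integral of the absolute value is at most $C(aa')^{3/4}$, so the order of integration can be exchanged:
\[
\fl g(u,Y)\propto\int dP(z)\,dP(z')\,(zz')^{3/4}\,g_0\left(u+\frac12\ln\frac z{z'}\right),\qquad
g_0(u)=\frac{8\cosh^2u+3}{\cosh^{5/2}u}.
\]
In particular $g>0$. Direct differentiation shows that
\[
g_0''+\frac{23}{22}\,g_0=\frac{\tanh^2u}{44\sqrt{\cosh u}}\left(456+\frac{1155}{\cosh^2u}\right)\ge0 .
\]
Positive superpositions of translates of $g_0$ obey the same inequality. This gives $p\ge-23/33$, with equality at $Y=0$. $\square$

\section{High $p_t$-gluon production with running coupling}

Running coupling slows down the evolution, which suggests that $E$ stays above the threshold of Result 1. I now prove that the dominance of hard gluons does persist, for the parent dipole prescription. Here $\ab(\rho)$ is smooth and positive, equal to $b/\rho$ for small dipoles and frozen for large ones. I take $\gamma_0=1$, $T_A=T_B$ and $Y_1=Y_2=Y$, as in (\ref{gram}). For $\gamma_c\le\gamma<1$ define
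\begin{equation}
X(\gamma)=\frac{\gamma_c\chi(\gamma_c)}2+\int_{\gamma_c}^\gamma d\gamma'\,\chi(\gamma'),\qquad
\xi(\gamma)=\frac{\chi(\gamma)}{\sqrt{X(\gamma)}},
\end{equation}
and let $X_*=X(3/4)\simeq1.392$. In this section $Q_s$ denotes the known leading behavior of the saturation scale, $\ln Q_s^2=\sqrt{2b\chi'(\gamma_c)Y}=\xi(\gamma_c)\sqrt{bY}$ \cite{Qs}.

\medskip\noindent{\bf Result 3.} {\it As $Y\to\infty$,
\begin{equation}
\ln E=4\sqrt{bX_*Y}\,[1+o(1)],
\label{rc}
\end{equation}
and all but a vanishing fraction of $E$ comes from $\ln p_t^2=[\xi(3/4)+o(1)]\sqrt{bY}$. Equivalently, $\ln E/\ln Q_s\to3.02$ and $\ln p_t/\ln Q_s\to1.13$, to the digits shown.}

\medskip\noindent{\it Proof.} The idea is to follow the semiclassical trajectories that leave the saturation line tangentially \cite{GLR,BKL}. They are turned into upper and lower bounds in the spirit of \cite{ES}. The comparison functions below satisfy their inequalities with a uniform margin wherever they differ from $0$ and $1$, so they also serve for the regulated equation at small $\epsilon$.

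{\it Derivatives.} The bound (\ref{lin}) holds with the maximal value of $\ab$, and (\ref{der}) is replaced by
\begin{equation}
|D^j\partial_Y^i\N|\le C(1+Y)^d\,\N,
\label{derrc}
\end{equation}
with $C$ and $d$ depending on $i,j$.

To check this at $Y=0$, consider the functions which, together with all their $\rho$-derivatives, are $O(\N_0)$ and decay faster than any power at large $r$. This class contains $D\N_0$ and $\partial_Y\N|_{Y=0}$, and it is preserved by $\ab\mathcal{L}$ and $\ab\Q$. At small $r$ the reason is that the integrals are bounded by $C\N_0+Cr^2\int_r^\infty dz\,\N_0(z)/z^3\le C\rho\N_0$, and $\ab$ cancels the factor $\rho$. At large $r$ the reason is that one daughter dipole is larger than $r/2$.

For $Y>0$, apply $D^j\partial_Y^i$ to (\ref{bk}) divided by $\ab$. Compared with section 2.2, the new source terms are $D^l(\ab^{-1})\,D^{j-l}\partial_Y^{i+1}\N$ with $l\ge1$, where $|D^l\ab^{-1}|\le C\ab^{-1}$. By induction on $j$, and on $i$ at fixed $j$, the total source is at most $C(1+Y)^d[\Q(\N,\N)+\N/\ab]$. By (\ref{super}), a large multiple of $(1+Y)^{d+1}\N$ is then a supersolution. This proves (\ref{derrc}). Existence and uniqueness follow as before, and (\ref{decay}) holds up to a power of $1+Y$.

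{\it Upper bound.} The function $\xi(\gamma)$ is increasing, since $2X\chi'-\chi^2$ vanishes at $\gamma_c$ and has derivative $2X\chi''>0$. Fix $\bar\gamma\in(3/4,1)$, and define $I(\xi)$ parametrically by $I=\gamma\xi-2\sqrt X$ for $\gamma_c\le\gamma\le\bar\gamma$. Then $I'=\gamma$, and $I=0$ at $\xi_c=\xi(\gamma_c)$. Continue $I$ along its tangents on both sides. For $\xi\ge\xi_c$,
\[
\xi I'-I\ge2\chi(I')/\xi,
\]
with equality up to $\xi(\bar\gamma)$.

Take $b'>b$, $\tau=\sqrt{b'(Y+Y_0)}$ and $U=e^{-\tau I(\rho/\tau)}$. Where $U\le1$, the last inequality gives $\partial_YU\ge(b'/\rho)\chi(I')U$. On the other hand, $\K U/U-\chi(I')\to0$ uniformly as $\tau\to\infty$. This follows by dominated convergence, because $I'$ is uniformly continuous with values in $[\gamma_c,\bar\gamma]$. For large $Y_0$, $\min(1,U)$ is therefore a supersolution of (\ref{bk}), and it starts above $\N_0$.

The maximum of $\gamma\xi-I(\xi)$ is $2\sqrt{X(\gamma)}$. Letting $b'\to b$,
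\begin{equation}
\ln\hat\N(\gamma,Y)\le2\sqrt{bX(\gamma)Y}+o(\sqrt Y),\qquad\gamma_c<\gamma<\bar\gamma .
\label{up}
\end{equation}
With (\ref{gram}), this is the upper bound in (\ref{rc}).

{\it Lower bound.} Let $f(z)=e^{-\gamma z}\Omega(z)$, where $\Omega=(1-z^2/z_0^2)^2$ for $|z|\le z_0$ and $\Omega=0$ elsewhere. Here $z$ is a shifted $\rho$ and $\gamma_c\le\gamma\le3/4$. With $v_i=\ln(r_i^2/r^2)$, Taylor's formula gives
\begin{eqnarray}
\K f+\chi'f'-(\chi-\gamma\chi')f=e^{-\gamma z}B(z),\label{bump}\\
B(z)=\int d\mu\sum_{i=1,2}e^{\gamma v_i}v_i^2\int_0^1dt\,(1-t)\,\Omega''(z-tv_i).\nonumber
\end{eqnarray}
For any $\delta>0$ and large enough $z_0$, $B+\delta\Omega$ has a positive lower bound on $|z|\le z_0$, uniformly in $\gamma$. For $|z|\le0.8z_0$ this holds because $\Omega>1/8$ and $B\ge-2\chi''/z_0^2$. For $|z|\ge0.8z_0$, inward steps with $|v_i|\le1$ contribute at least $c/z_0^2$ to $B$. Negative contributions require $|v_i|>0.2z_0$ and are $o(1/z_0^2)$.

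Now move this profile along a trajectory. With dots denoting derivatives with respect to rapidity, set $V=\theta e^{\Phi}f(\rho-\bar\rho)$, where
\[
\fl \dot{\bar\rho}=\frac{b\chi'(\gamma)}{\bar\rho},\qquad
\chi(\gamma)=\max[\chi(\gamma_c),k\bar\rho],\qquad
\dot\Phi=\frac b{\bar\rho}\,(\chi-\gamma\chi'-\delta)<0,
\]
starting from $\bar\rho=\rho_0$ and $\Phi=0$. Note that $0\le\dot\gamma\le kb/\bar\rho$. On the support of $V$, (\ref{bump}) gives
\[
\fl \ab[\K V-\Q(V,V)]-\dot V=\frac{b\,\theta e^\Phi}{\bar\rho}\left[e^{-\gamma z}(B+\delta\Omega)+O(\rho_0^{-1}+k+\theta)\right].
\]
The three errors come from the variation of $\ab$ across the support, from $\dot\gamma$, and from $\Q$. Off the support the left side is non-negative, since $V_1+V_2-V_1V_2\ge0$. Choose $\rho_0$ large, and then $\theta$ so small that also $V\le\N_0$ initially. For all small $k$, $V$ is a subsolution, so $\N\ge V$.

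The trajectory reaches $\gamma=3/4$ at rapidity $X_*/(bk^2)-\rho_0^2/[2b\chi'(\gamma_c)]$. Choose $k$ to make this equal to $Y$, so that $1/k\simeq\sqrt{bY/X_*}$. At that point
\[
\bar\rho=\frac{\chi(3/4)}k,\qquad\Phi+\frac34\bar\rho=\frac{2X_*-O(\delta)}k .
\]
Since $|\gamma|\ge3/4$ in (\ref{gram}) and $G\ge\N\ge V$, Parseval's identity gives
\[
E\ge c\int d\rho\,e^{3\rho/2}V^2\ge c'\,e^{2\Phi+3\bar\rho/2},
\]
with $c'>0$ independent of $Y$. Taking $Y\to\infty$ and then $\delta\to0$ completes the proof of (\ref{rc}).

{\it Dominant momenta.} Equations (\ref{mellin}) and (\ref{up}) give
\[
p_t|H|\le p_t^{3-4\gamma}\exp\left[4\sqrt{bX(\gamma)Y}+o(\sqrt Y)\right].
\]
Integrate over $\ln p_t^2>[\xi(3/4)+\delta]\sqrt{bY}$ with $\gamma$ slightly above $3/4$. Integrate over $\ln p_t^2<[\xi(3/4)-\delta]\sqrt{bY}$ with $\gamma$ slightly below it. Because $d(2\sqrt X)/d\gamma=\xi$, both contributions are smaller than $E$ by a factor $e^{-c\sqrt Y}$. $\square$

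\section{Conclusions}

In $k_t$-factorization with BK evolution at small fixed coupling, the deposited energy is asymptotically carried by gluons far above the saturation scale. Saturation enters through one factor $F$ for each nucleus. The factorization of energy and centrality proposed in \cite{source} then becomes an exact asymptotic statement about the energy density, with known exponent, logarithmic correction and normalization. For scale invariant initial conditions, the evolution itself generates the $p=0$ profile preferred by data. The enhancement of the eccentricity that comes from the smaller saturation scale is thus not a robust feature of the energy density in this framework.

These results have definite limits. The excess over $Q_s^3$ is numerically small: $s^{0.139}$ against $s^{0.136}$ for $\lambda=0.2$. The approach to (\ref{main}) may therefore be slow, and I have not established how close the LHC is to it. Also, (\ref{kt}) is derived for dilute-dense collisions and is a model for two nuclei. Classical Yang-Mills calculations agree with it at $p_t$ above $Q_s$ \cite{BLM}. This makes it plausible that (\ref{main}) holds beyond $k_t$-factorization, but does not prove it.

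Two tasks remain: i) To find the thickness dependence with running coupling at intermediate energies, before the evolution erases the memory of the nucleus \cite{Mueller}. Result 3 fixes only the leading exponents, and only for the parent dipole prescription. ii) To extend the bounds of section 2 to next-to-leading order kernels, for which the comparison principle used here is not available in general.

\end{document}
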